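\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\spt}{\operatorname{spt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\title{\bf An elementary proof of the logarithmic delay for a transport model with a nonlocal Fisher-KPP boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-12mm}

\begin{abstract}
Faye, Roquejoffre and Zhang recently showed that, in the Kermack-McKendrick model with age of infection and nonlocal contacts, the front issued from a localized datum is located at $c_*t-\frac{3}{2\alpha_*}\ln t+O(1)$. We give a short, self-contained proof of their theorem. The solution is placed between two explicit barriers, each given by one formula from the front to infinity and checked by Taylor's formula. Neither heat kernel estimates nor traveling waves are used.
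\end{abstract}

\hspace{0.6em}{\small {\bf Keywords:} Logarithmic delay; transport problem; renewal equation; sub- and supersolutions.}

\section{Introduction and main results}

We study the position, at large times, of the level sets of the solution $\rho(t,i,x)$ to
\begin{equation}\label{fkpp}
\left\{
\begin{aligned}
&\partial_t\rho+\partial_i\rho=-\gamma(i)\rho, && t>0,\ i\in(0,i_\dagger),\ x\in\R,\\
&\rho(t,0,x)=\S_0\bigg(1-\exp\Big(-\int_0^{i_\dagger}\tau(i)\,\K*\rho(t,i,x)\,\md i\Big)\bigg), && t>0,\ x\in\R,
\end{aligned}\right.
\end{equation}
starting from a compactly supported datum $\rho_0(i,x)$. The convolution acts on the variable $x$.

This is a spatial version of the epidemic model of Kermack and McKendrick \cite{KMcK}. The unknown is a cumulative density of individuals infected a time $i$ ago. They recover at rate $\gamma$ and transmit the disease at rate $\tau$, over distances distributed according to $\K$. The speed of propagation in such models goes back to Diekmann \cite{Diekmann} and Thieme \cite{Thieme}, and the formulation \eqref{fkpp} is studied in \cite{FRZ1}. In \cite{FRZ2}, Faye, Roquejoffre and Zhang located the front up to a bounded error. Our purpose is to give an elementary proof of their result.

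We fix $\S_0>0$ and $0<i_\dagger<+\infty$, and make the following assumptions.
\begin{itemize}
\item[(i)] $\gamma\in L^1_{loc}([0,i_\dagger))$ is nonnegative. We write $\pi(i):=\exp\big(-\int_0^i\gamma(s)\,\md s\big)$.
\item[(ii)] $\tau$ is nonnegative and continuous on $[0,i_\dagger]$. We write $\omega:=\tau\pi$.
\item[(iii)] $\K\in L^1(\R)$ is an even probability density with $\spt(\K)=[-R,R]$.
\item[(iv)] $\mathscr R_0:=\S_0\int_0^{i_\dagger}\omega(i)\,\md i>1$.
\item[(v)] $\varrho_0:=\rho_0/\pi$ is nonnegative, bounded, continuous and compactly supported in $[0,i_\dagger)\times\R$.
\item[(vi)] For some $\tau_0\in(0,i_\dagger)$, we have $[0,\tau_0]\subset\spt(\tau)$, and $\rho_0(i,\cdot)\not\equiv0$ for every $i\in[0,\tau_0]$.
\end{itemize}
All of them follow from the standing assumptions of \cite{FRZ2}. The further conditions imposed there, such as $\K\in W^{1,1}$ and $\varrho_0(i,\cdot)\in H^1$, will not be needed.

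Let us recall from \cite{FRZ1,FRZ2} the constants which enter the statement. We denote by $\rho^*\in(0,1)$ the positive root of $s=1-e^{-\mathscr R_0s}$. For each $\alpha>0$, the \emph{dispersion relation}
\begin{equation}\label{dr}
D_c(\alpha):=\S_0\int_0^{i_\dagger}\!\!\int_\R\omega(i)\K(y)e^{\alpha(y-ci)}\,\md y\,\md i-1=0
\end{equation}
has a unique root $c=c(\alpha)>0$, since $D_c(\alpha)$ decreases in $c$ from a positive value to $-1$. For fixed $c$, the function $D_c$ is strictly convex, and it is positive near $0$ and near $+\infty$ by (iii), (iv) and (vi). Hence $c(\alpha)$ attains its minimum $c_*>0$ at a unique point $\alpha_*>0$. We set
\[
X(t):=c_*t-\frac{3}{2\alpha_*}\ln t .
\]

For the Fisher-KPP equation $u_t=u_{xx}+u(1-u)$, the logarithmic term was discovered by Bramson \cite{Bramson}. Ebert and van Saarloos \cite{EvS} explained its universality by formal expansions. Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR} gave a PDE proof, by comparison with the linearized equation under a Dirichlet condition at a moving boundary. For nonlocal or discrete diffusion this linear problem is not explicit, and two routes have been followed. The first uses ballot estimates for random walks; see \cite{Aidekon,Mallein} for branching random walks and \cite{Graham} for integro-differential equations. The second uses sharp Fourier expansions of the heat kernel \cite{Roquejoffre,BFRZ}. The recent work \cite{Hu} combines tools of both kinds.

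The proof in \cite{FRZ2}, which is the only one we know for \eqref{fkpp}, follows the second route. It expands the heat kernel by Fourier and Laplace transforms, and deduces an approximate Dirichlet solution, whose far field is estimated separately. It then corrects this solution region by region to obtain barriers. A second comparison, with the minimal traveling wave, finally locates the front.

To state the result, set $\varrho(t,i,x):=\rho(t,i,x)/\pi(i)$. For $i_0\in[0,i_\dagger)$ and $m\in(0,\S_0\rho^*)$, let
\[
E_m(t):=\sup\{x\in\R\mid\varrho(t,i_0,x)=m\}.
\]
The following two statements are Theorems 1.1 and 1.2 of \cite{FRZ2}.\footnote{The formula in \cite[Theorem 1.1]{FRZ2} is misprinted as $E_m(t)=x-c_*t+\frac{3}{2\alpha_*}\ln t+O(1)$. We state the intended one, which agrees with \cite[Theorem 1.2]{FRZ2}. The latter is written there for $x\ge0$.}

\begin{thm}\label{thm1}
Assume \textnormal{(i)--(vi)}. For all $i_0\in[0,i_\dagger)$ and $m\in(0,\S_0\rho^*)$,
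\[
E_m(t)=c_*t-\frac{3}{2\alpha_*}\ln t+O(1)\qquad\text{as }t\to+\infty .
\]
\end{thm}

\begin{thm}\label{thm2}
Assume \textnormal{(i)--(vi)}. For every $\varepsilon>0$ there are $T(\varepsilon)>i_\dagger$ and $L(\varepsilon)>0$ such that, for all $t>T(\varepsilon)$ and $i\in[0,i_\dagger)$,
\begin{align*}
\rho(t,i,x)&>(\S_0\rho^*-\varepsilon)\pi(i)&&\text{if }|x|\le X(t)-L(\varepsilon),\\
\rho(t,i,x)&<\varepsilon\,\pi(i)&&\text{if }|x|\ge X(t)+L(\varepsilon).
\end{align*}
\end{thm}

Our proof never solves the linearized problem. We work from the start in the variable $z=x-X(t)$ and use, as upper and lower barriers, constant multiples of
\begin{equation}\label{ansatz}
e^{-\alpha_*z}\bigg[\Big(1\mp\frac{MB}{t^{1/4}}\Big)\,z\,e^{-\frac{z^2}{4bt}}\ \pm\ \frac{M\sqrt z}{(1+z/\sqrt t)^{4}}\bigg].
\end{equation}
Here $b$ is the effective diffusivity, and $B$, $M$ are positive constants. The last term is the essential one. Near the front, the concavity of $\sqrt z$ yields a gain of order $z^{-3/2}$ which does not decay in time. This gain absorbs the errors due to the nonlocality, to the logarithmic drift and to the nonlinearity. The barriers are therefore valid up to a bounded distance from the front, and no matching with a traveling wave is required. Far from the front, the same term decays algebraically and dominates the Gaussian. Taylor's formula thus remains accurate up to $z=+\infty$, and no separate far-field estimate is required.

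Several ingredients come from earlier work. The leading term $ze^{-z^2/4bt}$ is that of \cite{EvS,HNRR}. For local equations, explicit self-similar barriers with a prefactor $1\mp Ct^{-1/2}$ were built by Giletti \cite{Giletti} and by Alfaro, Giletti and Xiao \cite{AGX}, the latter also with algebraically decaying profiles. These are the constructions closest to \eqref{ansatz}; see also \cite{AS} for corrected self-similar tails. Absorbing the Taylor error of an averaging operator by a strictly superharmonic corrector is a known device for random walks in cones, used by Varopoulos \cite{Varopoulos} and by Denisov and Wachtel \cite{DW}. The integral formulation and its monotonicity are classical \cite{Diekmann,Thieme}. Our contribution is the corrector in \eqref{ansatz}, which handles all the errors of the nonlinear renewal problem at once.

\vspace{2mm}
\noindent{\bf Organization of the paper.} Section \ref{sec2} contains the renewal equation and its comparison principle. In Section \ref{sec3} we apply the linearized operator to two self-similar functions. The barriers are checked in Section \ref{sec4}, and the theorems are deduced in Section \ref{sec5}. Existence and positivity of the solution are proved in the Appendix. The letter $C$ stands for positive constants independent of the variables $t,i,x,y,z,\eta$.

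\section{Framework and comparison principle}\label{sec2}

As in \cite{FRZ2}, solutions are understood along characteristics. Since $\partial_t\varrho+\partial_i\varrho=0$, this means that
\begin{equation}\label{char}
\varrho(t,i,x)=\S_0\,u(t-i,x),
\end{equation}
where $u(t,x)=\varrho_0(-t,x)/\S_0$ for $-i_\dagger<t\le0$, and where $u$ solves the renewal equation
\begin{equation}\label{renewal}
u=g(\Lc u)\qquad\text{for }t>0,\ x\in\R,
\end{equation}
with
\[
g(s):=1-e^{-s},\qquad \Lc u(t,x):=\S_0\int_0^{i_\dagger}\!\!\int_{-R}^R\omega(i)\K(y)\,u(t-i,x-y)\,\md y\,\md i .
\]
The following standard facts are proved in the Appendix.

\begin{prop}\label{prop_pos}
With this datum, \eqref{renewal} has a unique bounded nonnegative solution $u$. On $(0,+\infty)\times\R$, it is continuous and satisfies $0<u<1$.
\end{prop}

\subsubsection*{Comparison principle}

We call a pair of Borel sets $\Omega\subset\Sigma\subset(-i_\dagger,+\infty)\times\R$ \emph{admissible} if $(t-i,x-y)\in\Sigma$ whenever $(t,x)\in\Omega$, $0\le i<i_\dagger$ and $|y|\le R$. We also fix $\lambda>0$ so large that
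\begin{equation}\label{lambda}
\S_0\int_0^{i_\dagger}\omega(i)e^{-\lambda i}\,\md i\le\frac12 .
\end{equation}

\begin{prop}\label{prop_cp}
Let $\Omega\subset\Sigma$ be admissible. Let $\underline u$ and $\overline u$ be Borel functions on $\Sigma$, with $\underline u$ bounded, and $\overline u$ nonnegative and bounded on bounded sets. If
\[
\underline u\le g(\Lc\underline u)\ \text{ and }\ \overline u\ge g(\Lc\overline u)\ \text{ in }\Omega,\qquad\underline u\le\overline u\ \text{ in }\Sigma\setminus\Omega,
\]
then $\underline u\le\overline u$ in $\Sigma$.
\end{prop}

\begin{proof}
Let $d:=\sup_\Sigma e^{-\lambda t}(\underline u-\overline u)^+<+\infty$. We have $g(r)-g(s)\le(r-s)^+$ for $r\in\R$ and $s\ge0$. Hence $\underline u-\overline u\le\Lc\big[(\underline u-\overline u)^+\big]\le\frac d2e^{\lambda t}$ in $\Omega$, by \eqref{lambda}. Thus $d\le d/2$, and $d=0$.
\end{proof}

For instance, $\overline u=Ce^{-2\alpha_*(x-c(2\alpha_*)t)}$ satisfies $\overline u=\Lc\overline u\ge g(\Lc\overline u)$ by \eqref{dr}. If $C$ is large, it lies above $u$ for $t\le0$. Therefore
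\begin{equation}\label{rough}
u(t,x)\le Ce^{-2\alpha_*(x-c(2\alpha_*)t)},\qquad t>0,\ x\in\R .
\end{equation}

\subsubsection*{The linearized operator in the frame of the front}

For a function $F(i,y)$, write
\[
\langle F\rangle:=\S_0\int_0^{i_\dagger}\!\!\int_{-R}^RF(i,y)\,\omega(i)\K(y)e^{\alpha_*(y-c_*i)}\,\md y\,\md i .
\]
We have $D_{c_*}(\alpha)\ge D_{c(\alpha)}(\alpha)=0$ for all $\alpha>0$, with equality at $\alpha_*$. So $D_{c_*}(\alpha_*)=D_{c_*}'(\alpha_*)=0$, that is,
\begin{equation}\label{moments}
\langle1\rangle=1,\qquad\langle y-c_*i\rangle=0 .
\end{equation}
We define $\theta>0$ and $b>0$ by $\theta:=\langle i\rangle$ and $2\theta b:=\langle(y-c_*i)^2\rangle$.

From now on $z:=x-X(t)$. The $z$-coordinate of the point $(t-i,x-y)$ is $z-\zeta$, where
\[
\zeta=\zeta(t,i,y):=y-X(t)+X(t-i)=y-c_*i-\frac{3}{2\alpha_*}\ln\Big(1-\frac it\Big).
\]
Set $\ell:=R+c_*i_\dagger$ and $t_*:=1+2i_\dagger+\frac{3}{2\alpha_*c_*}$. For $t\ge t_*$, $0\le i<i_\dagger$ and $|y|\le R$, we have
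\begin{equation}\label{zeta}
0\le X(t)-X(t-i)\le c_*i_\dagger,\qquad|\zeta|\le\ell,\qquad|\zeta-(y-c_*i)|\le C/t .
\end{equation}
Finally, since $t^{3/2}e^{-\alpha_*z}=e^{-\alpha_*(x-c_*t)}$, any function of the form $U(t,x)=t^{3/2}e^{-\alpha_*z}v(t,z)$ satisfies
\begin{equation}\label{conj}
U-\Lc U=t^{3/2}e^{-\alpha_*z}(v-Pv),\qquad\text{where}\quad Pv(t,z):=\big\langle v(t-i,z-\zeta)\big\rangle .
\end{equation}

\section{Approximation by the heat equation}\label{sec3}

On slowly varying functions, $I-P$ is close to a heat operator. We measure the difference by
\[
\Ec[v]:=\frac{|v_z|+|v_{zz}|}{t}+|v_{tz}|+|v_{tt}|+|v_{zzz}| .
\]

\begin{lem}\label{lem_taylor}
Let $t\ge t_*$, and let $v$ be smooth on the rectangle $J=[t-i_\dagger,t]\times[z-\ell,z+\ell]$. Then, at the point $(t,z)$ and with $C$ independent of $v$,
\[
\big|v-Pv-\theta(v_t-bv_{zz})\big|\le C\sup_J\Ec[v].
\]
\end{lem}

\begin{proof}
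Taylor's formula, applied first in $t$ and then in $z$, gives
\[
v(t-i,z-\zeta)=v-iv_t-\zeta v_z+\tfrac12\zeta^2v_{zz}+O\Big(\sup_J\big(|v_{tt}|+|v_{tz}|+|v_{zzz}|\big)\Big).
\]
It remains to average, since $\langle\zeta\rangle=O(1/t)$ and $\langle\zeta^2\rangle=2\theta b+O(1/t)$ by \eqref{moments} and \eqref{zeta}.
\end{proof}

\subsubsection*{Two self-similar functions}

For $\eta>0$, let
\[
G(\eta):=\eta\,e^{-\frac{\eta^2}{4b}},\qquad\phi(\eta):=\frac{\sqrt\eta}{(1+\eta)^4},\qquad\Ac F:=-bF''-\frac\eta2F'-\frac54F .
\]
With $\eta=z/\sqrt t$, the function $t^{-1}G(\eta)$ solves $v_t=bv_{zz}$, because $-bG''-\frac\eta2G'=G$. For any profile $F$,
\begin{equation}\label{selfsim}
(\partial_t-b\partial_z^2)\big(t^{-5/4}F(\eta)\big)=t^{-9/4}\Ac F(\eta).
\end{equation}

\begin{lem}\label{lem_profile}
There are $a,B>0$ such that $\psi:=\phi-BG$ satisfies $\Ac\psi\ge a(1+\eta^{-2})\phi$ on $(0,+\infty)$.
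\end{lem}

\begin{proof}
Differentiation gives
\[
\frac{\Ac\phi}{\phi}=\frac{b}{4\eta^2}+\frac12+\frac{4b}{\eta(1+\eta)}-\frac{20b}{(1+\eta)^2}-\frac{2}{1+\eta}.
\]
Divided by $1+\eta^{-2}$, this tends to $b/4$ as $\eta\to0$ and to $1/2$ as $\eta\to+\infty$. With $a:=\min(b/8,1/4)$, we thus have $\Ac\phi\ge a(1+\eta^{-2})\phi$ outside a compact subinterval of $(0,+\infty)$. Now $\Ac\psi=\Ac\phi+\frac B4G$ and $G>0$, so a large $B$ gives the inequality on that subinterval as well.
\end{proof}

For $t,z>0$ and $\eta=z/\sqrt t$, we define
\[
v_0:=t^{-1}G(\eta),\qquad v_1:=t^{-5/4}\psi(\eta),\qquad Q:=t^{-9/4}(1+\eta^{-2})\phi(\eta)=\Big(\frac1t+\frac1{z^2}\Big)t^{-5/4}\phi(\eta).
\]
The next result is all that we need to know about the linearized problem.

\begin{prop}\label{prop_key}
There are $\kappa>0$, $t_0\ge t_*$ and $z_0\ge2\ell+1$ such that
\[
|v_0-Pv_0|\le\kappa Q\quad\text{and}\quad v_1-Pv_1\ge2\kappa Q\qquad\text{for all }t\ge t_0,\ z\ge z_0 .
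\]
\end{prop}

\begin{proof}
Each derivative $\partial_t^j\partial_z^kv_0$ is the product of $t^{-1-j-k/2}e^{-\eta^2/4b}$ and a polynomial in $\eta$. Since $\eta^{1/2}+\eta^{-3/2}\ge1$, we get, for $t\ge1$,
\begin{equation}\label{E0}
\Ec[v_0]\le Ct^{-5/2}(1+\eta)^{-4}\le Ct^{-1/4}Q .
\end{equation}
Next, $t^jz^k\partial_t^j\partial_z^kv_1$ is a linear combination of the functions $t^{-5/4}\eta^n\psi^{(n)}(\eta)$ with $0\le n\le j+k$. For $n\le3$, Leibniz' rule gives $|\eta^n\phi^{(n)}|\le C\phi$. We also have $|\eta^nG^{(n)}|\le C\phi$, because the left-hand side is $O(\eta)$ at $0$ and has Gaussian decay. Hence $|\partial_t^j\partial_z^kv_1|\le Ct^{-j}z^{-k}t^{-5/4}\phi(\eta)$ for $j+k\le3$, and
\begin{equation}\label{E1}
\Ec[v_1]\le C\Big(\frac1{tz}+\frac1{tz^2}+\frac1{t^2}+\frac1{z^3}\Big)t^{-5/4}\phi(\eta)=C\Big(\frac1t+\frac1z\Big)Q .
\end{equation}

The right-hand sides of \eqref{E0} and \eqref{E1} change by a bounded factor when $t$ and $z$ are multiplied by numbers in $[1/2,2]$. For $t\ge t_*$ and $z\ge2\ell$, the same bounds therefore hold for the suprema over the rectangle $J$ of Lemma \ref{lem_taylor}. Moreover $(\partial_t-b\partial_z^2)v_0=0$, while $(\partial_t-b\partial_z^2)v_1\ge aQ$ by \eqref{selfsim} and Lemma \ref{lem_profile}. Lemma \ref{lem_taylor} then yields
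\[
|v_0-Pv_0|\le Ct^{-1/4}Q,\qquad v_1-Pv_1\ge\Big(\theta a-\frac Ct-\frac Cz\Big)Q .
\]
We take $\kappa:=\theta a/3$, and $t_0$, $z_0$ large.
\end{proof}

\section{The upper and lower barriers}\label{sec4}

Set
\[
W(t,z):=z\,e^{-\frac{z^2}{4bt}},\qquad H(t,z):=\frac{\sqrt z}{(1+z/\sqrt t)^4},
\]
so that $t^{3/2}v_0=W$ and $t^{3/2}v_1=H-Bt^{-1/4}W$. For $t\ge1$ and $z\ge1$ we have $1+z/\sqrt t\le2z$, whence
\begin{equation}\label{H}
\tfrac1{16}z^{-7/2}\le H\le\sqrt z,\qquad t^{3/2}Q\ge z^{-2}H\ge\tfrac1{16}z^{-11/2}.
\end{equation}
Fix $M:=32z_0^{9/2}$, and then $T\ge t_0$ such that $MB(T-i_\dagger)^{-1/4}\le1$. These constants do not depend on the initial datum. By \eqref{zeta}, the sets
\[
\Omega:=\{(t,x)\mid t>T,\ z>z_0\},\qquad\Sigma:=\{(t,x)\mid t\ge T-i_\dagger,\ z\ge z_0-\ell\}
\]
form an admissible pair. In $\Sigma$ we have $t\ge1$, $z\ge1$ and $Bt^{-1/4}\le MBt^{-1/4}\le1$.

\subsection{The upper barrier}

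For a large constant $A>0$, define in $\Sigma$
\[
\overline u:=A\,t^{3/2}e^{-\alpha_*z}(v_0+v_1)=Ae^{-\alpha_*z}\big[(1-Bt^{-1/4})W+H\big].
\]
By \eqref{H}, the bracket lies between $\frac1{16}z^{-7/2}$ and $2z$.

\vspace{2mm}
\noindent{\bf Step 1. The inequality in $\Omega$.} By \eqref{conj} and Proposition \ref{prop_key}, we have $\overline u\ge\Lc\overline u\ge g(\Lc\overline u)$.

\vspace{2mm}
\noindent{\bf Step 2. The ordering in $\Sigma\setminus\Omega$.} On this set $u\le Ce^{-2\alpha_*z}$. This follows from $u<1$ where $z\le z_0$, and from \eqref{rough} where $t\le T$. Since $\overline u\ge\frac A{16}z^{-7/2}e^{-\alpha_*z}$, we have $u\le\overline u$ there if $A$ is large.

\vspace{2mm}
\noindent{\bf Conclusion.} Proposition \ref{prop_cp} gives $u\le\overline u$, and thus
\begin{equation}\label{upper}
u(t,x)\le2Az\,e^{-\alpha_*z}\qquad\text{in }\Sigma .
\end{equation}

\subsection{The lower barrier}

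For a small constant $\sigma>0$, define in $\Sigma$
\[
\underline u:=\sigma\,t^{3/2}e^{-\alpha_*z}(v_0-Mv_1)=\sigma e^{-\alpha_*z}\big[(1+MBt^{-1/4})W-MH\big].
\]
This function changes sign, which Proposition \ref{prop_cp} allows. The bracket lies between $W-MH$ and $2W-MH$. In particular $|\underline u|\le\sigma Mze^{-\alpha_*z}\le1/2$ if $\sigma$ is small.

\vspace{2mm}
\noindent{\bf Step 1. The inequality in $\Omega$.} By \eqref{conj}, Proposition \ref{prop_key} and \eqref{H},
\[
\Lc\underline u-\underline u\ \ge\ \sigma(2M-1)\kappa\,t^{3/2}Q\,e^{-\alpha_*z}\ \ge\ \frac{\sigma\kappa}{16}z^{-11/2}e^{-\alpha_*z}\ \ge\ \sigma^2M^2z^2e^{-2\alpha_*z}\ \ge\ \underline u^2,
\]
provided that $16\sigma M^2\sup_{z\ge1}z^{15/2}e^{-\alpha_*z}\le\kappa$. For $|s|\le1/2$ we have $\ln(1-s)\ge-s-s^2$, that is, $g(s+s^2)\ge s$. As $g$ is increasing, $g(\Lc\underline u)\ge g(\underline u+\underline u^2)\ge\underline u$.

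\vspace{2mm}
\noindent{\bf Step 2. The ordering in $\Sigma\setminus\Omega$.} By \eqref{H} and the choice of $M$,
\[
2W-MH\le2z\Big(e^{-\frac{z^2}{4bt}}-(z_0/z)^{9/2}\Big).
\]
Hence $\underline u\le0$ where $z\le z_0$, and also where $t\le T$ and $z$ is large. The rest of $\Sigma\setminus\Omega$ lies in a compact subset of $(0,+\infty)\times\R$ which is independent of $\sigma$. On it, $u$ has a positive minimum by Proposition \ref{prop_pos}. So $\underline u\le u$ in $\Sigma\setminus\Omega$ if $\sigma$ is small.

\vspace{2mm}
\noindent{\bf Conclusion.} Proposition \ref{prop_cp} gives $\underline u\le u$, and thus
\begin{equation}\label{lower}
u(t,x)\ge\sigma e^{-\alpha_*z}\Big(z\,e^{-\frac{z^2}{4bt}}-M\sqrt z\Big)\qquad\text{in }\Sigma .
\end{equation}

\section{The final argument}\label{sec5}

Estimate \eqref{lower} keeps $u$ away from $0$ at a bounded distance from $X(t)$. We extend this bound to the whole region behind the front, and then raise it towards $\rho^*$ by iterating the equation.

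\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
{\bf Step 1. A positive lower bound behind the front.} Let $z_1:=9M^2\ge z_0$, and choose $T_1\ge T$ such that $e^{-(z_1+\ell)^2/(4bT_1)}\ge2/3$. For $t\ge T_1$ and $z_1\le z\le z_1+\ell$, estimate \eqref{lower} gives $u\ge\frac\sigma3ze^{-\alpha_*z}$. Since $\K$ is even, $u(t,-x)$ is the solution with datum $\varrho_0(i,-x)$, so it satisfies \eqref{upper} and \eqref{lower} as well, with other constants $A$ and $\sigma$. Hence there is $\delta\in(0,\rho^*)$ such that
\begin{equation}\label{strips}
u(t,x)\ge\delta\qquad\text{for }t\ge T_1,\quad z_1\le|x|-X(t)\le z_1+\ell .
\end{equation}
For $n\ge0$, set
\[
\Sigma_n:=\big\{(t,x)\ \big|\ t\ge T_1+ni_\dagger,\ \ |x|\le X(t)+z_1+(1-n)\ell\big\}.
\]
By \eqref{zeta}, $|x-y|-X(t-i)\le|x|-X(t)+\ell$, so each pair $\Sigma_{n+1}\subset\Sigma_n$ is admissible. The set $\Sigma_0\setminus\Sigma_1$ is covered by the region in \eqref{strips} and a compact subset of $(0,+\infty)\times\R$. By Proposition \ref{prop_pos}, we may decrease $\delta$ so that $u\ge\delta$ on this set.

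The function $f(s):=g(\mathscr R_0s)$ is increasing, and $s<f(s)<\rho^*$ for $s\in(0,\rho^*)$. In particular $\delta\le f(\delta)=g(\Lc\delta)$, and Proposition \ref{prop_cp} gives $u\ge\delta$ in $\Sigma_0$.

\vspace{2mm}
\noindent{\bf Step 2. Iteration.} Let $\delta_0:=\delta$ and $\delta_{n+1}:=f(\delta_n)$, so that $\delta_n\to\rho^*$. If $u\ge\delta_n$ in $\Sigma_n$, then $u=g(\Lc u)\ge f(\delta_n)$ in $\Sigma_{n+1}$. By induction, $u\ge\delta_n$ in $\Sigma_n$ for all $n$.

\vspace{2mm}
\noindent{\bf Conclusion.} Given $\varepsilon>0$, choose $n$ with $\S_0\delta_n>\S_0\rho^*-\varepsilon$. By \eqref{upper} and its reflection, there is $L\ge(n+1)\ell$ such that $\S_0u(t,x)<\varepsilon$ whenever $t\ge T$ and $|x|\ge X(t)+L$. Now let $t>T_1+(n+1)i_\dagger$ and $i\in[0,i_\dagger)$, and recall \eqref{char} and \eqref{zeta}.
\begin{itemize}
\item If $|x|\le X(t)-L$, then $(t-i,x)\in\Sigma_n$, so $\varrho(t,i,x)>\S_0\rho^*-\varepsilon$.
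\item If $|x|\ge X(t)+L$, then $|x|\ge X(t-i)+L$, so $\varrho(t,i,x)<\varepsilon$.
\end{itemize}
Multiplying by $\pi(i)>0$ proves Theorem \ref{thm2}.

Finally, take $\varepsilon<\min(m,\S_0\rho^*-m)$. For large $t$, the continuous function $\varrho(t,i_0,\cdot)$ is larger than $m$ at $X(t)-L$ and smaller than $m$ on $[X(t)+L,+\infty)$. It therefore takes the value $m$ in between, and $|E_m(t)-X(t)|\le L$. This proves Theorem \ref{thm1}.
\end{proof}

\appendix

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop_pos}]
Consider the Borel functions $(0,+\infty)\times\R\to[0,1]$, extended by the datum for $-i_\dagger<t\le0$. They form a complete metric space for the distance $\sup e^{-\lambda t}|u-\tilde u|$, and $u\mapsto g(\Lc u)$ is a contraction of this space by \eqref{lambda}. Every bounded nonnegative solution satisfies $u<1$ for $t>0$, and so belongs to this space. This gives existence and uniqueness. For $t>0$, the function $\Lc u$ is the convolution in $\R^2$ of an integrable function with a bounded one. Hence $\Lc u$ and $u$ are continuous there.

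Suppose that $u(t_1,x_1)=0$ with $t_1>0$, so that $\Lc u(t_1,x_1)=0$. The support of $\omega(i)\K(y)$ contains $[0,\tau_0]\times[-R,R]$, and $u$ is nonnegative and continuous off the line $\{t=0\}$. So $u$ vanishes on $[t_1-\tau_0,t_1]\times[x_1-R,x_1+R]$, except possibly on that line. Repeating the argument from the new zeros gives $u=0$ on $(0,t_1]\times\R$, and then on $(-\tau_0,0)\times\R$. This contradicts (vi).
\end{proof}

\end{document}
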